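\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\lten}{\overset{\mathbf{L}}{\otimes}}
\newcommand{\rec}{\;\substack{\longleftarrow\\[-2pt]\longrightarrow\\[-2pt]\longleftarrow}\;}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{center}
{\bf Stratifications of derived module categories with prescribed factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
{\footnotesize {\bf Abstract.} A stratification of a derived module category
is a composition series built from recollements. Its simple factors are known
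not to be unique in general. We show that, apart from one factor in each
stratification, they can be prescribed freely. Given finitely many non-empty
finite lists of derived simple algebras over a field, we construct an algebra
whose stratifications have exactly these lists of factors, each enlarged by
one term. It is finite dimensional if the given algebras are. All its
recollements are determined, and they correspond to the cliques of a graph.
\medskip}
\end{quote}

\section{Introduction}

The Jordan H\"older theorem attaches to a module of finite length the
multiplicities of the simple modules in it. For the derived category
$\Dcal(A)$ of a ring, recollements take the place of short exact sequences.
A ring is {\em derived simple} if its derived category has no non-trivial
recollement by derived categories of rings, and a {\em stratification} of
$\Dcal(A)$ is an iterated recollement that ends in derived simple rings.
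Angeleri H\"ugel, Koenig and Liu \cite{AKL} proved that all stratifications
of a hereditary artin algebra have the same factors, and they discussed the
corresponding problem for arbitrary rings.

\medskip

Uniqueness has since been established for piecewise hereditary algebras
\cite{AKL2}, for group algebras of finite groups \cite{LY1} and for derived
discrete algebras \cite{Q}. It fails in general. The first counterexamples,
due to Chen and Xi \cite{CX}, are infinite dimensional. In \cite{AKLY} there
is a finite dimensional algebra with factors $k[x]/(x^2)$, $k[x]/(x^2)$ in one
stratification and $k$, $k\langle x,y\rangle/(x^2,y^2,xy)$ in another. Kalck
\cite{Ka} and Liu and Yang \cite{LY2} found counterexamples of finite global
dimension.

These examples leave room for a weaker Jordan H\"older theorem. Some derived
simple algebras might have well-defined multiplicities, or the factors of one
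stratification might restrict those of another. The main result of this
article says that, once a single factor of each stratification is set aside,
there is no restriction at all.

\medskip

{\em {\bf Main Theorem \ref{main}.} Let $L_1,\dots,L_m$ be non-empty finite
lists of derived simple algebras over a field $k$. There are a $k$-algebra $A$
and derived simple $k$-algebras $\Lambda_1,\dots,\Lambda_m$ such that the
lists of factors of the stratifications of $\Dcal(A)$ are precisely
$(L_1,\Lambda_1),\dots,(L_m,\Lambda_m)$. If the algebras in the lists are
finite dimensional, then so are $A$ and all $\Lambda_s$.}

\medskip

In the finite dimensional case the additional factor cannot be omitted, since
the number of simple modules is additive in recollements. As a consequence of
the theorem, no finite dimensional derived simple algebra has a well-defined
multiplicity.

The construction is elementary. We first add one vertex to the product of the
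given algebras, in such a way that every compact exceptional complex becomes a
shifted projective module. This step is modelled on the construction of
quasi-hereditary algebras by Dlab and Ringel \cite{DR}. Socle conditions have
been used before to control exceptional complexes, see \cite{Li}. We then take
repeated trivial extensions by projective bimodules. They preserve the
recollements we want and destroy all others. The smallest such extension with
a relation is Koenig's algebra with $\beta\alpha\beta=0$, see \cite{K} and
\cite[Example 4.6]{AKL}.

\medskip

Section \ref{prel} collects the facts on recollements that we need. Section
\ref{exc} gives a criterion for all compact exceptional objects to be
projective. Section \ref{arrows} contains the construction of $A$, and Section
\ref{proof} the classification of its recollements and the proof of the Main
Theorem. In Section \ref{rest} we draw consequences and say what the method
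leaves open.

\section{Recollements, stratifying ideals and perpendicular categories}
\label{prel}

Throughout, $k$ is a field and $\otimes=\otimes_k$. Rings are associative with
unit, and modules are right modules unless stated otherwise. We write
$\Dcal(R)$ for the unbounded derived category of all $R$-modules.

\subsection{Recollements and stratifications.}\label{recoll}
We refer to \cite{BBD} and \cite[2.1]{AKL} for the axioms of a recollement
\[
\Dcal(R_1)\rec\Dcal(R)\rec\Dcal(R_2).
\]
The outer terms are always required to be derived categories of rings. We call
$R_1$ the {\em left} and $R_2$ the {\em right term}, and the recollement is
{\em non-trivial} if both are non-zero. A non-zero ring without non-trivial
recollements is {\em derived simple}. A {\em stratification} is obtained by
choosing a non-trivial recollement, then one for each of its outer terms that
is not derived simple, and so on. The derived simple rings reached in this way
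are its {\em factors}. Lists of factors are taken with multiplicities, up to
ordering and derived equivalence.

An object of $\Dcal(R)$ is compact if and only if it is isomorphic to a bounded
complex of finitely generated projective modules. An object $X$ is
{\em exceptional} if $\Hom(X,X[n])=0$ for $n\neq0$. Put
\[
X^\perp=\{Y\in\Dcal(R)\mid \Hom(X,Y[n])=0\text{ for all }n\}.
\]
In a recollement as above, $X=j_!(R_2)$ is compact and exceptional,
$R_2\cong\End(X)$ and $\Dcal(R_1)\simeq X^\perp$. Conversely, a compact
exceptional object $X$ yields a recollement with right term $\End(X)$ as soon
as $X^\perp$ is equivalent to the derived category of a ring. See \cite{K,NS}
and \cite[2.4]{AKL}.

\subsection{Stratifying ideals.}\label{strat}
For an idempotent $u\in R$ and $\bar R=R/RuR$ the following are equivalent, see
\cite[2.1]{CPS} and \cite[4.4]{GL}:
\begin{enumerate}
\item $\Tor^R_n(\bar R,\bar R)=0$ for all $n>0$;
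\item multiplication $Ru\lten_{uRu}uR\to RuR$ is a quasi-isomorphism.
\end{enumerate}
In this case we call $u$ {\em stratifying}. Restriction of scalars then
identifies $\Dcal(\bar R)$ with $(uR)^\perp$, and there is a recollement with
left term $\bar R$ and right term $uRu$. Let $w$ be an idempotent with
$u\in wRw$. Multiplying (2) by $w$ on both sides shows that $u$ is also
stratifying in $wRw$, with quotient $w\bar Rw$.

\subsection{Perpendicular categories.}
The next lemma is our tool for excluding recollements.

\begin{lem}\label{bounded}
Let $p\in R$ be an idempotent. If $(pR)^\perp$ is equivalent to the derived
category of a ring, then $\Tor_n^{pRp}(Rp,pR)=0$ for $n\gg0$.
\end{lem}

\begin{proof}
Let $Z$ be the cone of $Rp\lten_{pRp}pR\to R$. Then $Z\in(pR)^\perp$, and
$\Hom(Z,Y)\cong H^0(Y)$ for all $Y\in(pR)^\perp$. So $Z$ is compact in
$(pR)^\perp$, and for $n\geq1$
\[
\Hom(Z,Z[-n-1])\cong H^{-n-1}(Z)\cong\Tor_n^{pRp}(Rp,pR).
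\]
A compact object in the derived category of a ring has self-extensions in only
finitely many degrees.
\end{proof}

\begin{lem}\label{product}
(1) If $\Dcal(R)$ is a product $\Ycal_1\times\dots\times\Ycal_t$ of
triangulated categories, then each $\Ycal_s$ is equivalent to the derived
category of a ring.

(2) If $B_1,\dots,B_t$ are derived simple, then every stratification of
$\Dcal(B_1\times\dots\times B_t)$ is finite and has the factors
$B_1,\dots,B_t$.
\end{lem}

\begin{proof}
(1) The projections onto the components of the object $R$ are central
idempotents $c_s\in\End(R)=R$, and $\Ycal_s\simeq\Dcal(c_sR)$.

(2) Consider a recollement and its compact exceptional object
$X=\bigoplus X_s$, where $X_s\in\Dcal(B_s)$. Then $X^\perp=\prod X_s^\perp$,
with $X_s^\perp$ formed in $\Dcal(B_s)$. By (1), each $X_s$ defines a
recollement of $\Dcal(B_s)$. Hence $X_s=0$ or $X_s^\perp=0$. So the two outer
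terms are derived equivalent to complementary subproducts, and the claim
follows by induction on $t$.
\end{proof}

\section{Algebras whose exceptional objects are projective}\label{exc}

We say that a $k$-algebra $R$ has {\em full socle} if, for every simple left
module $S$ and every simple right module $S'$, the bimodule $S\otimes S'$ is
isomorphic to an ideal of $R$.

This property passes to $uRu$ for any idempotent $u$. Indeed, the simple left
and right $uRu$-modules have the form $uS$ and $S'u$ for simple $R$-modules
$S$ and $S'$.

\begin{prop}\label{projective}
If $R$ has full socle, then every compact exceptional object of $\Dcal(R)$ is
a shift of a finitely generated projective module.
\end{prop}

\begin{proof}
Represent a non-zero compact object by a complex
$X=(X^a\to\dots\to X^b)$ of finitely generated projective modules with $b-a$
minimal, and suppose that $a<b$. Write $(-)^*=\Hom_R(-,R)$. Neither $d^{b-1}$
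nor $(d^a)^*$ is surjective, since otherwise it would split and $X$ could be
shortened. Their cokernels are finitely generated, so they have simple
quotients $S'$ and $S$, respectively. We obtain a non-zero map
$\varphi\colon X^b\to S'$ with $\varphi d^{b-1}=0$, and a non-zero element
\[
s\in\Hom_R((X^a)^*,S)\cong X^a\otimes_RS
\quad\text{with}\quad(d^a\otimes1)(s)=0.
\]
Since $X^a$ is flat, $X^a\otimes_RS\otimes S'$ is a submodule of
$X^a\otimes_RR=X^a$. Thus
\[
\theta\colon X^b\to X^a,\qquad x\mapsto s\otimes\varphi(x),
\]
is a non-zero homomorphism with $\theta d^{b-1}=0$ and $d^a\theta=0$. It
defines a chain map $X\to X[a-b]$. All homotopies between these two complexes
vanish for degree reasons. So $\Hom(X,X[a-b])\neq0$, and $X$ is not
exceptional.
\end{proof}

Every algebra becomes one with full socle after adding a vertex.

\begin{prop}\label{hub}
Let $G$ be a $k$-algebra, let $E=G\times k$ and $e_0=(0,1)\in E$. There is an
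algebra $A_0$, finite dimensional if $G$ is, such that:
\begin{enumerate}
\item $A_0$ is the direct sum of the subalgebra $E$ and a nilpotent ideal;
\item $e_0$ is stratifying in $A_0$, with quotient $G$;
\item $A_0$ has full socle.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ and $U'$ be the direct sums of representatives of the simple left and
the simple right $G$-modules, respectively. Put
\[
H=k[x,y]/(x^2,y^2),\qquad M=U\otimes H/(x),\qquad N=H/(y)\otimes U'.
\]
Then $M$ is a $G$-$H$-bimodule and $N$ is an $H$-$G$-bimodule. The free
resolution $\cdots\xrightarrow{x}H\xrightarrow{x}H$ of $H/(x)$ shows that
\[
\Tor^H_n(M,N)=0\ \text{ for }n>0,\qquad M\otimes_HN\cong U\otimes U'.
\]
Define
\[
A_0=\begin{pmatrix}G\oplus(M\otimes_HN)&M\\N&H\end{pmatrix}
\]
to be the tensor algebra of $M\oplus N$ over $G\times H$, modulo the ideal
generated by $N\otimes_GM$. The ideal generated by $M$, $N$, $x$ and $y$ is
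nilpotent and complements $E$. This is (1).

We have $e_0A_0e_0=H$, $A_0e_0=M\oplus H$ and $e_0A_0=N\oplus H$. Hence
\[
A_0e_0\lten_He_0A_0\cong(M\otimes_HN)\oplus M\oplus N\oplus H=A_0e_0A_0,
\]
which proves (2).

Finally, $NM=0$, $Mx=0$ and $yN=0$ in $A_0$. Therefore the subspaces
\[
U\otimes U',\qquad U\otimes\bar y\subseteq M,\qquad
\bar x\otimes U'\subseteq N,\qquad k\,xy\subseteq H
\]
are annihilated on both sides by $M$, $N$, $x$ and $y$. Their sum is an ideal
isomorphic to $(U\oplus k)\otimes(U'\oplus k)$, where $A_0$ acts through $E$.
By (1), the simple $A_0$-modules are the simple $E$-modules. This proves (3).
\end{proof}

\section{Adding arrows}\label{arrows}

For non-zero idempotents $e,f$ of a $k$-algebra $R$, consider the trivial
extension
\[
R[e,f]=R\ltimes(Re\otimes fR).
\]
It is generated over $R$ by the {\em arrow} $\alpha=e\otimes f$, which
satisfies $\alpha R\alpha=0$. It contains $R$ as a subalgebra and retracts
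onto it. The first lemma says what this operation preserves, and the second
what it destroys.

\begin{lem}\label{keep}
Let $R'=R[e,f]$.

(1) If $R$ has full socle, then so has $R'$.

(2) Let $u$ be stratifying in $R$, and suppose that $e$ or $f$ lies in $RuR$.
Then $u$ is stratifying in $R'$, and $R'/R'uR'=R/RuR$.
\end{lem}

\begin{proof}
(1) The algebras $R$ and $R'$ have the same simple modules. Let $S$ be a
simple left module, and choose a simple right module $T$ with $Te\neq0$. Then
$S$ embeds in $S\otimes Te\subseteq Re$. Similarly, every simple right module
$S'$ embeds in $fR$. So $S\otimes S'$ embeds in the ideal $Re\otimes fR$.

(2) Put $\bar R=R/RuR$. The arrow lies in $R'uR'$, so $R'/R'uR'=\bar R$.
Suppose that $e\in RuR$. The left $R$-module $R'$ is projective, and
$\bar Re=0$. Hence $\bar R\lten_RR'\cong\bar R$, and
\[
\bar R\lten_{R'}\bar R\cong\bar R\lten_RR'\lten_{R'}\bar R
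\cong\bar R\lten_R\bar R\cong\bar R.
\]
The case $f\in RuR$ is symmetric.
\end{proof}

\begin{lem}\label{destroy}
Let $R'=R[e,f]$, and let $p\in R$ be an idempotent with
\[
0\neq fRpRe\neq fRe.
\]
Then $\Tor_n^{pR'p}(eR'p,pR'e)\neq0$ for all $n\geq0$.
\end{lem}

\begin{proof}
Put $C=pRp$, $P=pRe$, $Q=fRp$ and $W=P\otimes Q$. Then
$C'=pR'p$ equals $C\ltimes W$. We regard $P$ and $Q$ as $C'$-modules on which
$W$ acts as zero.

The hypothesis implies $e\notin RpR$. Choose a decomposition of vector spaces
$eRe=K\oplus ke$ with $eRpRe\subseteq K$. Then
\[
eR'p=\bigl(eRp\oplus(K\otimes Q)\bigr)\oplus(ke\otimes Q).
\]
This is a decomposition of right $C'$-modules, because $W$ maps $eRp$ into
$eRpRe\otimes Q$ and annihilates $eRe\otimes Q$. So $Q$ is a direct summand of
$eR'p$. In the same way, choose $fRe=K'\oplus kc$ with $c\neq 0$ and
$fRpRe\subseteq K'$. Then
\[
pR'e=\bigl(pRe\oplus(P\otimes K')\bigr)\oplus(P\otimes kc),
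\]
so $P$ is a direct summand of the left $C'$-module $pR'e$.

It remains to show that $\Tor_n^{C'}(Q,P)\neq0$. These groups are the homology
of the bar complex, whose term in degree $l$ is
$Q\otimes C'^{\otimes l}\otimes P$. The complex splits as a direct sum
according to the number of tensor factors in $W$. The summand with $n$ such
factors starts in degree $n$ with $Q\otimes W^{\otimes n}\otimes P$. In degree
$n+1$ exactly one factor lies in $C$, and only the two faces next to this
factor can be non-zero. So the homology of the summand in degree $n$ is
\[
Q\otimes_CW\otimes_C\dots\otimes_CW\otimes_CP\cong(Q\otimes_CP)^{\otimes(n+1)}.
\]
It is non-zero, since $Q\otimes_CP$ maps onto $fRpRe$.
\end{proof}

\subsection{The algebra of a graph.}\label{construction}
Let $\Gamma$ be a finite simple graph with non-empty vertex set $V$, and let a
non-zero $k$-algebra $B_v$ be given for each $v\in V$. A {\em clique} is a
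possibly empty set of pairwise adjacent vertices. For $F\subseteq V$ put
$B_F=\prod_{v\in F}B_v$. Let
\[
E=B_V\times k,\qquad V^+=V\sqcup\{0\},
\]
and let $e_v$, for $v\in V^+$, be the units of the factors of $E$. An ordered
pair $(i,j)$ of elements of $V^+$ is {\em separated} if no clique contains both
$i$ and $j$. In particular, every pair involving $0$ is separated, including
$(0,0)$.

Start with the algebra $A_0$ that Proposition \ref{hub} provides for $G=B_V$.
In one {\em round}, go through all separated pairs $(i,j)$ in some order, and
each time replace the current algebra $R$ by $R[e_i,e_j]$. Let $A$ be the
result of five rounds.

Each intermediate algebra contains $E$ and is a retract of all later ones. The
algebra $A$ is the direct sum of $E$ and a nilpotent ideal, and it is finite
dimensional if all $B_v$ are. For a clique $F$ put
\[
u_F=1-\sum_{v\in F}e_v,\qquad\Lambda_F=u_FAu_F.
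\]
Thus $\Lambda_\emptyset=A$, and $\Lambda_F\neq0$ because it contains $e_0$.

\begin{prop}\label{exist}
Each $\Lambda_F$ has full socle. For cliques $F\subseteq F'$, the idempotent
$u_{F'}$ is stratifying in $\Lambda_F$ and gives a recollement
\[
\Dcal(B_{F'\setminus F})\rec\Dcal(\Lambda_F)\rec\Dcal(\Lambda_{F'}).
\]
\end{prop}

\begin{proof}
By Proposition \ref{hub} and Lemma \ref{keep}(1), $A$ has full socle, and hence
so has $\Lambda_F$.

We have $B_V\lten_{A_0}B_V\cong B_V$, and $B_{F'}$ is a direct factor of
$B_V$. So $u_{F'}$ is stratifying in $A_0$, with quotient $B_{F'}$. If $(i,j)$
is separated, then $i$ or $j$ lies outside $F'$, so $e_i$ or $e_j$ is a
multiple of $u_{F'}$. By Lemma \ref{keep}(2), $u_{F'}$ is stratifying in $A$,
with the same quotient. Now apply the last remark of \ref{strat} with $w=u_F$.
\end{proof}

To treat arbitrary finitely generated projective modules, we use idempotent
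matrices. We regard a ring $R$ as the top left corner of $M_t(R)$.

\begin{prop}\label{unbounded}
Let $p\in M_t(E)$ be a non-zero idempotent, and let $I$ be the ideal of $E$
generated by its entries. Let $(i,j)$ be a separated pair with
$e_i,e_j\notin I$. Then, for $\hat A=M_t(A)$,
\[
\Tor_n^{p\hat Ap}(e_i\hat Ap,\,p\hat Ae_i)\neq0\quad\text{for all }n\geq0.
\]
\end{prop}

\begin{proof}
Let $R\subset R'=R[e_i,e_j]$ be the step belonging to $(i,j)$ in the fifth
round. Since $R'$ is a retract of $A$ containing $E$, the $\Tor$ groups formed
with $R'$ in place of $A$ are direct summands of those in the statement.
Moreover,
\[
M_t(R')=M_t(R)[e_i,e_j],\qquad M_t(R)\,p\,M_t(R)=M_t(RIR).
\]
By Lemma \ref{destroy} it therefore suffices to show that
\[
0\neq e_jRIRe_i\neq e_jRe_i.
\]

Choose $v\in V^+$ and $0\neq z\in e_vI$. Let
$\alpha_1,\alpha_2,\alpha_3,\alpha_4$ be the arrows added for the pairs
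$(j,0)$, $(0,v)$, $(v,0)$, $(0,i)$ in rounds one, two, three and four,
respectively. Each of them is added after the previous ones. So
$\alpha_1\alpha_2z=\alpha_1\otimes z$ is non-zero, and multiplying on the right
by $\alpha_3$ and then by $\alpha_4$ just appends the tensor factors $e_0$ and
$e_i$. Thus $\alpha_1\alpha_2z\alpha_3\alpha_4$ is a non-zero element of
$e_jRIRe_i$.

Next, let $T\subset T'=T[e_j,e_i]$ be the step belonging to $(j,i)$ in the
first round, with arrow $\beta\in e_jRe_i$. The retraction $T\to E$ induces a
ring homomorphism
\[
R\longrightarrow T'\longrightarrow
(E/I)\ltimes\bigl((E/I)e_j\otimes e_i(E/I)\bigr).
\]
It annihilates $I$. It does not annihilate $\beta$, since $e_i,e_j\notin I$.
Hence $\beta\notin RIR$.
\end{proof}

\section{A realisation theorem for the factors of stratifications}
\label{proof}

We keep the notation of \ref{construction}. The point is that Proposition
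\ref{exist} accounts for all recollements.

\begin{thm}\label{classify}
Let $F$ be a clique of $\Gamma$.

(1) The algebra $\Lambda_F$ is derived simple if and only if $F$ is a maximal
clique.

(2) Suppose that all $B_v$ are derived simple. Then for every non-trivial
recollement of $\Dcal(\Lambda_F)$ there is a clique $F'\supsetneq F$ such that
the left hand category is embedded as $(u_{F'}\Lambda_F)^\perp$. The left and
right terms are derived equivalent to $B_{F'\setminus F}$ and $\Lambda_{F'}$.
\end{thm}

\begin{proof}
Put $\Lambda=\Lambda_F$. Consider a non-trivial recollement of
$\Dcal(\Lambda)$, with compact exceptional object $X$ as in \ref{recoll}. By
Propositions \ref{exist} and \ref{projective} we may assume, after a shift,
that $X$ is a finitely generated projective module. The algebra $\Lambda$ is
the direct sum of $u_FE$ and a nilpotent ideal. Hence $X$ is induced from
$u_FE$, that is, $X\cong p\Lambda^t$ for a non-zero idempotent
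$p\in M_t(u_FE)$. Let $I$ be the ideal of $E$ generated by the entries of $p$,
and put
\[
F'=\{v\in V^+\mid e_v\notin I\}\supseteq F.
\]
The category $X^\perp$ consists of the complexes whose cohomology is
annihilated by $I$. It is non-zero, so $F'\neq F$.

\smallskip

{\em First step: $F'$ is a clique.} Otherwise there is a separated pair
$(i,j)$ of elements of $F'$. Since $F$ is a clique, we may assume that
$i\notin F$. Then $e_i$ and $p$ lie in $\hat\Lambda=M_t(\Lambda)$. So the
groups in Proposition \ref{unbounded} are direct summands of
\[
\Tor_n^{p\hat\Lambda p}(\hat\Lambda p,p\hat\Lambda),
\]
which is therefore non-zero for all $n$. But
$(p\hat\Lambda)^\perp\simeq X^\perp$ is equivalent to the derived category of a
ring. This contradicts Lemma \ref{bounded}.

In particular, $F$ is not maximal. Conversely, if $F$ is not maximal, then
Proposition \ref{exist} gives a non-trivial recollement. This proves (1).

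\smallskip

{\em Second step: the outer terms.} Now let all $B_v$ be derived simple. Since
$u_{F'}\in I$, the category $X^\perp$ is contained in
$(u_{F'}\Lambda)^\perp$. By Proposition \ref{exist}, the latter is
$\Dcal(B_{F'\setminus F})$. Writing $p_v$ for the component of $p$ in
$M_t(B_v)$, we obtain
\[
X^\perp\simeq\prod_{v\in F'\setminus F}(p_vB_v^t)^\perp,
\]
where the factor at $v$ is formed in $\Dcal(B_v)$. By Lemma \ref{product}(1),
each factor is equivalent to the derived category of a ring. So $p_vB_v^t$
defines a recollement of $\Dcal(B_v)$. Its left term is non-zero, because the
non-zero module $B_v/e_vI$ lies in $(p_vB_v^t)^\perp$. As $B_v$ is derived
simple, $p_v=0$.

Thus $p$ vanishes at the vertices in $F'$ and defines a projective generator at
every other vertex of $V^+$. So each of $X$ and $u_{F'}\Lambda$ is a direct
summand of a finite direct sum of copies of the other. It follows that
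$X^\perp=(u_{F'}\Lambda)^\perp\simeq\Dcal(B_{F'\setminus F})$, and that
$\End(X)$ is Morita equivalent to $\Lambda_{F'}$.
\end{proof}

Taking $F=\emptyset$, we see that for derived simple $B_v$ the non-trivial
recollements of $\Dcal(A)$ correspond, up to equivalence, to the non-empty
cliques of $\Gamma$.

\begin{cor}\label{graph}
Suppose that all $B_v$ are derived simple. Then every stratification of
$\Dcal(A)$ is finite. The lists of factors that occur are precisely
\[
\bigl((B_v)_{v\in F},\ \Lambda_F\bigr),\qquad F\text{ a maximal clique of }\Gamma.
\]
\end{cor}

\begin{proof}
Each of these lists occurs, by Proposition \ref{exist} and Theorem
\ref{classify}(1). For the converse we prove the following, by descending
induction on the size of a clique $F_0$. Every stratification of
$\Dcal(\Lambda_{F_0})$ is finite, and has the factors
$(B_v)_{v\in F\setminus F_0}$ and $\Lambda_F$ for some maximal clique
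$F\supseteq F_0$.

If $F_0$ is maximal, this is Theorem \ref{classify}(1). Otherwise, by Theorem
\ref{classify}(2), the first recollement has the terms $B_{F'\setminus F_0}$
and $\Lambda_{F'}$ for a clique $F'\supsetneq F_0$. Apply Lemma
\ref{product}(2) to the left term and the induction hypothesis to the right
term.
\end{proof}

\begin{thm}\label{main}
Let $L_1,\dots,L_m$, with $m\geq1$, be non-empty finite lists of derived simple
$k$-algebras. There are a $k$-algebra $A$ and derived simple $k$-algebras
$\Lambda_1,\dots,\Lambda_m$ such that all stratifications of $\Dcal(A)$ are
finite, and their lists of factors are precisely
$(L_1,\Lambda_1),\dots,(L_m,\Lambda_m)$. If the algebras in the lists are
finite dimensional, then so are $A$ and all $\Lambda_s$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a disjoint union of $m$ complete graphs, and label the vertices
of the $s$-th one by the entries of $L_s$. The maximal cliques are the $m$
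components. Apply Corollary \ref{graph}.
\end{proof}

\section{What remains of uniqueness}\label{rest}

Write $r(B)$ for the number of isomorphism classes of simple modules of a
finite dimensional algebra $B$. It is a derived invariant. In the finite
dimensional case of Theorem \ref{main}, the construction gives
\begin{equation}\label{rank}
r(\Lambda_s)=1+\sum_{s'\neq s}\ \sum_{B\in L_{s'}}r(B).
\end{equation}

For any recollement of a finite dimensional algebra $R$ with outer terms $R_1$
and $R_2$, one has $r(R)=r(R_1)+r(R_2)$ by \cite{AKLY}. So the lists $(k)$ and
$(k,k)$ cannot both be lists of factors of one finite dimensional algebra, even
after the same algebra is added to both. Hence the factors $\Lambda_s$ in
Theorem \ref{main} can in general neither be omitted nor be chosen
independently of $s$.

On the other hand, the multiplicity of a given factor can vary in any way.

\begin{cor}
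Let $B$ be a finite dimensional derived simple algebra, and let $\Sigma$ be a
non-empty finite set of non-negative integers. There is a finite dimensional
algebra $A$ such that $\Sigma$ is precisely the set of multiplicities with
which $B$ occurs in the stratifications of $\Dcal(A)$.
\end{cor}

\begin{proof}
The local algebras $k$ and $k[x]/(x^2)$ are derived simple by
\cite[Section 4]{AKL}, and they are not derived equivalent. Let $C$ be one of
them that is not derived equivalent to $B$. For each $n\in\Sigma$ take the list
consisting of $n$ copies of $B$ and $r(B)$ copies of $C$. Apply Theorem
\ref{main} to these lists, each taken twice. By \eqref{rank},
$r(\Lambda_s)>r(B)$, so no $\Lambda_s$ is derived equivalent to $B$.
\end{proof}

Weighted counts of factors with a bounded number of simple modules fare no
better.

\begin{cor}
Let $\mu$ be a function from the derived equivalence classes of finite
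dimensional derived simple $k$-algebras to an abelian group. Suppose that, for
every finite dimensional algebra, the sum of $\mu$ over the factors of a
stratification does not depend on the stratification. If there is an $n$ with
$\mu(B)=0$ whenever $r(B)>n$, then $\mu=0$.
\end{cor}

\begin{proof}
Given $B$, take $L_1=(B)$, $L_2=(B,B)$ and $n$ further lists $(k)$. By
\eqref{rank}, $\mu(\Lambda_1)=\mu(\Lambda_2)=0$. Hence $\mu(B)=2\mu(B)$.
\end{proof}

Theorem \ref{classify}(1) does not require the $B_v$ to be derived simple. This
shows that a stratification of length two is compatible with any outer term
in another recollement.

\begin{cor}
For every non-zero $k$-algebra $B$ there is an algebra $A$, finite dimensional
if $B$ is, such that $\Dcal(A)$ has a stratification of length two, and also a
recollement with left term $B$ and derived simple right term.
\end{cor}

\begin{proof}
Let $\Gamma$ consist of two non-adjacent vertices, labelled by $B$ and $k$.
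Apply Proposition \ref{exist} and Theorem \ref{classify}(1).
\end{proof}

The method has clear limits. It concerns unbounded derived categories, and it
produces no examples of finite global dimension among finite dimensional
algebras: a finite dimensional algebra with full socle has finitistic dimension
zero. We do not know whether Theorem \ref{main} has an analogue for algebras of
finite global dimension. Nor do we settle the most direct extension of the
theorem in \cite{AKL}.

\medskip

{\it Problem. Suppose that all factors of two stratifications of a finite
dimensional algebra are division algebras. Are the two lists of factors the
same?}

\end{document}
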